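\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\rr}{r}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[On the monodromy of Tutte polynomials]{On the monodromy of Tutte polynomials:\\ large girth and marked elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tutte polynomials, paving matroids, Galois theory, monodromy, Wronskians}

\begin{document}

\begin{abstract}
Bohn, Cameron and M\"uller conjectured that the Tutte polynomial $T_M(x,y)$ of a connected matroid of rank $r$ has Galois group $\mathfrak S_r$ over $K(y)$, for any field $K$ of characteristic zero. First, we prove the conjecture for every connected matroid of large rank $r$ and girth at least $r-c\log r/\log\log r$, whatever its size. This includes all connected paving matroids of large rank. Second, we prove for \emph{every} connected matroid that the group is $\mathfrak S_r$ once two suitable elements receive their own variables, and that it is primitive once any single element does. Previously a separate variable was needed for each element. It follows that in any connected matroid one can enlarge two parallel classes, by almost any amounts, and obtain a matroid satisfying the conjecture.
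\end{abstract}

\maketitle

\section{Introduction}

Colourings and flows of a graph, weights of a linear code and regions of a hyperplane arrangement are all counted by one invariant of the underlying matroid. For a matroid $M=(E,\rr)$ of rank $r=\rr(E)$, this invariant is the \emph{Tutte polynomial}
\[
T_M(x,y)=\sum_{A\subseteq E}(x-1)^{r-\rr(A)}(y-1)^{|A|-\rr(A)}.
\]
It factors over direct sums. The question studied here is whether, when $M$ is connected, its roots have any algebraic structure at all.

Let $K$ be a field of characteristic zero. Following Goodall, Jouve and Sereni~\cite{GJS}, we write $G_{K,y}(T_M)$ for the Galois group over $K(y)$ of $T_M$, regarded as a polynomial in $x$. For $K=\C$ this is the monodromy group of the projection of the curve $T_M=0$ to the $y$-line. Merino, de Mier and Noy~\cite{MdMN} proved that $T_M$ is irreducible over $K$ when $M$ is connected (see also~\cite[\S2]{GJS}), so that the group is transitive. Much more is expected~\cite[Conj.~9]{BCM}.

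\begin{conjecture}[Bohn--Cameron--M\"uller]\label{conj}
If $M$ is a connected matroid of rank $r>0$, then $G_{K,y}(T_M)=\mathfrak S_r$.
\end{conjecture}

Bohn, Cameron and M\"uller checked this over $\Q$ for $2$-connected graphs on at most ten vertices. They also proved the corresponding statement for the multivariate Tutte polynomial, in which each element of $E$ carries its own variable. The first infinite families were obtained in~\cite{GJS}: cycles, certain cycles with one multiple edge, and, over $\Q$, the uniform matroids $U_{r,n}$ with $n$ large in terms of $r$. The last case rests on work of Filaseta and Moy~\cite{FM} and of Klahn and Technau~\cite{KT}. In each of these families the proof starts from a closed formula for $T_M$.

Our first result needs no such formula. We show (Theorem~\ref{th:girth}) that there is an absolute constant $C$ such that Conjecture~\ref{conj} holds whenever all circuits of $M$ have more than $r-d$ elements and $r\geq (d+2)^{C(d+1)}$. There is no condition on the size of $M$, or on the number and sizes of its flats of rank at least $r-d$. The case $d=1$ is that of \emph{paving} matroids, a class which contains the matroids of all Steiner systems and which Mayhew, Newman, Welsh and Whittle~\cite{MNWW} conjectured to contain almost all matroids. Along the way we settle the case of all uniform matroids (Corollary~\ref{cor:unif}).

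The proof begins with the classical differential equation of a truncated binomial expansion. It shows that few roots can collide at a time, much as in Osada's treatment of trinomials~\cite{Osa}, which is also used in~\cite{GJS}. The difficulty is that collisions might always occur in pairs, in which case the group could be alternating or imprimitive. We exclude this by combining a positivity argument on the lattice of flats with a Wronskian estimate. The latter is modelled on the bound of Corvaja and Zannier~\cite{CZ} for greatest common divisors over function fields.

Our second result concerns all connected matroids, and in particular all $2$-connected graphs. We call an element \emph{marked} if it carries its own variable, the unmarked elements sharing the variable $y$. Conjecture~\ref{conj} is the case where no element is marked, and the theorem of~\cite{BCM} is the case where all are. We prove (Theorem~\ref{th:marked}) that any one marked element makes the group primitive, and that two suitably chosen ones make it symmetric. The toric Bertini theorem~\cite{Zan,FMZ} then yields a statement about the usual Tutte polynomial: if these two elements are replaced by $a$ and $b$ parallel copies, Conjecture~\ref{conj} holds for all $(a,b)$ outside finitely many lines (Corollary~\ref{cor:parallel}). We do not settle Conjecture~\ref{conj} in general.

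\medskip
Matroids of large girth are treated in~\S\ref{sec:girth} and marked elements in~\S\ref{sec:marked}. The two sections can be read independently.

\section{The case of matroids of large girth}\label{sec:girth}

This section is devoted to the following statement.

\begin{theorem}\label{th:girth}
There is an absolute constant $C$ with the following property. Let $d\geq0$ be an integer and let $M$ be a connected matroid of rank $r\geq(d+2)^{C(d+1)}$ in which every circuit has more than $r-d$ elements. Then $G_{K,y}(T_M)=\mathfrak S_r$ for every field $K$ of characteristic zero.
\end{theorem}

\begin{corollary}
There are absolute constants $r_0$ and $c>0$ such that Conjecture~\ref{conj} holds for every connected matroid of rank $r\geq r_0$ and girth at least $r-c\log r/\log\log r$. In particular it holds for every connected paving matroid of rank at least $r_0$.
\end{corollary}

The group $G_{K,y}(T_M)$ contains $G_{\overline K,y}(T_M)$, and the latter is the same for all algebraically closed fields of characteristic zero. We therefore take $K=\C$ and write $G=G_{\C,y}(T_M)$. This group is transitive, and it is generated by the local monodromies at the finite branch points.

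For the rest of the section, $M$ is connected of rank $r>d+1$ and its circuits have more than $r-d$ elements. We set
\[
n=|E|,\qquad N=n-r\geq 1,\qquad \kappa=(d+2)^{d+1},\qquad u=x-1,\qquad v=y-1,
\]
and we write all Tutte polynomials in the variables $u,v$. Thus $T=T_M=\sum_{i=0}^r b_i(v)u^i$. Every set of rank less than $r-d$ is independent, and $E$ is the only set of nullity $N$ because $M$ has no coloop. Hence
\begin{equation}\label{eq:shape}
b_i=\binom n{r-i}\quad(i>d),\qquad T=v^N+(\text{terms of lower degree in }v).
\end{equation}

\subsection{A differential equation}
Put
\[
F(u)=\frac{(1+u)^n}{u^N}=\sum_{i=-N}^{r}\binom n{r-i}u^i,
\]
and consider the operator
\[
\cL f=u(1+u)F\,\partial_u(f/F)=u(1+u)\,\partial_uf-(ru-N)f .
\]
We will work with the polynomial $\Lambda=\cL T\in\Z[u,v]$. The \emph{index} of a permutation of $r$ letters is $r$ minus its number of cycles, fixed points included.

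\begin{lemma}\label{lem:ode}
The following hold.
\begin{enumerate}
\item One has $\deg_u\Lambda\leq d+1$ and $\Lambda=(N-ru)v^N+(\text{terms of lower degree in }v)$.
\item For each $v_0\in\C$, the polynomial $\Lambda(u,v_0)$ is non-zero and is divisible by the greatest common divisor of $T(u,v_0)$ and $\partial_uT(u,v_0)$.
\item The local monodromy at any $v_0\in\C$ has index at most $d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $u^i$ in $\Lambda$ is $(N+i)b_i-(r-i+1)b_{i-1}$. By~\eqref{eq:shape} it vanishes for $i\geq d+2$. Since $\cL1=N-ru$, this proves (1).

If $\Lambda(u,v_0)$ were zero, the monic polynomial $T(u,v_0)$ would be a constant multiple of $F$, which has a pole at $0$. The divisibility in (2) is clear from the definition of $\cL$.

Finally, roots lying in one cycle of the local monodromy have the same limit at $v_0$. The index is therefore at most $r$ minus the number of distinct roots of $T(u,v_0)$. This is the degree of the greatest common divisor in (2), and (3) follows.
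\end{proof}

\begin{corollary}\label{cor:unif}
Conjecture~\ref{conj} holds for every uniform matroid $U_{r,n}$ with $0<r<n$.
\end{corollary}

\begin{proof}
We may assume $r\geq2$ and take $d=0$. By Lemma~\ref{lem:ode}(3), the transitive group $G$ is generated by transpositions.
\end{proof}

For $d\geq1$ it is no longer clear that $G$ contains any transposition. We will show that there are many.

\begin{proposition}\label{prop:many}
If $r\geq\kappa^C$ for a large enough absolute constant $C$, then the local monodromy is a transposition for at least $rN/(2\kappa^2)$ values $v_0\in\C$.
\end{proposition}

Before proving the proposition, we deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{th:girth}]
The transpositions in $G$ generate a non-trivial normal subgroup. Its orbits are blocks of a common size $s\geq2$, and $G=\mathfrak S_r$ if $s=r$. Suppose that $s<r$. Then the local monodromy at some finite point moves a block. It moves at least $2s$ letters, so its index is at least $s$. By Lemma~\ref{lem:ode}(3) we have $s\leq d+1$.

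Let $\Pi=\prod(\xi-\xi')$, where $(\xi,\xi')$ runs over the ordered pairs of distinct roots of $T$ lying in a common block. This product is non-zero, $G$-invariant and integral over $\C[v]$, so it lies in $\C[v]$. It vanishes at each of the values $v_0$ in Proposition~\ref{prop:many}, because the two roots exchanged there lie in one block and have the same limit.

Now expand the roots as Puiseux series at $v=\infty$ and let $w(\xi)=\max(0,\deg_v\xi)$. As $T$ is monic in $u$ and has degree $N$ in $v$, its Newton polygon gives $\sum_\xi w(\xi)=N$. Therefore
\[
\frac{rN}{2\kappa^2}\leq\deg\Pi\leq\sum_{(\xi,\xi')}\big(w(\xi)+w(\xi')\big)=2(s-1)N\leq 2dN .
\]
This gives $r\leq4d\kappa^2$, a contradiction when $C$ is large.
\end{proof}

\subsection{The bounded root of \texorpdfstring{$\Lambda$}{Lambda}}
Let $\theta=N/r>0$. By Lemma~\ref{lem:ode}(1), the polynomial $v^{-N}\Lambda$ reduces to $N-ru$ at $v=\infty$. Consequently $\Lambda$ has a simple root
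\[
u_1\in\theta+v^{-1}\C[[v^{-1}]],
\]
and all its other roots are unbounded at $v=\infty$. Let $X_1$ be the smooth projective curve with function field $\C(v,u_1)$. On $X_1$ the function $v$ has degree at most $d+1$. We denote by $N_1$ the degree of $u_1$ on $X_1$, with $N_1=0$ if $u_1$ is constant.

The transpositions will come from the root $u_1$, so we need $N_1$ to be comparable to $N$. Here we use that $T$ comes from a matroid, and not merely that it has the shape~\eqref{eq:shape}.

\begin{lemma}\label{lem:height}
One has $N_1\geq N/\kappa$.
\end{lemma}

\begin{proof}
For $A\subseteq E$ let $\rho(A)=N-|A|+\rr(A)$. This is the rank of $E\setminus A$ in the dual matroid, so $\rho(A\cap B)\leq\rho(A)+\rho(B)$. Let $H_0$ be a flat of rank at least $r-d$. Let $\delta$ be the minimum of $\rho(H)$ over the flats $H$ that do not contain $H_0$ (the empty flat is one of them). We claim that
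\begin{equation}\label{eq:gap}
\delta\leq(d+1)\big(N_1+\rho(H_0)\big).
\end{equation}

We use Crapo's expansion~\cite{Cra69} over the flats of $M$,
\[
T=v^{-r}\sum_{H}(1+v)^{|H|}\chi_{M/H}(uv),
\]
where $\chi$ denotes the characteristic polynomial. As a Laurent polynomial in $v$, the contribution of $H$ has leading term $u^{r-\rr(H)}v^{N-\rho(H)}$. The flats containing $H_0$ can be summed using the same expansion for $M/H_0$. We obtain
\[
T=(1+v)^{|H_0|}v^{-\rr(H_0)}\,T_{M/H_0}+p(u)\,v^{N-\delta}+(\text{powers of $v$ below }v^{N-\delta}),
\]
where $p(u)$ is a non-empty sum of monomials $u^{r-\rr(H)}$ with positive exponents. Since $r\theta=N$,
\[
(\cL p)(\theta)=\theta(1+\theta)p'(\theta)>0 .
\]
Apply $\cL$ to the expression for $T$ and substitute $u=u_1$. The left-hand side becomes zero, and the factor in front of $T_{M/H_0}$ has leading term $v^{N-\rho(H_0)}$. Hence
\[
g=v^{-\rho(H_0)}\,(\cL T_{M/H_0})(u_1,v)
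\]
has order exactly $\delta$ as a series in $v^{-1}$. In particular it is a non-zero function on $X_1$ with a zero of order $\delta$. On the other hand $M/H_0$ has rank at most $d$ and nullity $\rho(H_0)$. So $g$ is a polynomial of degree at most $d+1$ in $u_1$ and at most $\rho(H_0)$ in $v^{-1}$, and it has at most $(d+1)N_1+(d+1)\rho(H_0)$ poles. This proves~\eqref{eq:gap}.

If $H$ attains the minimum $\delta$, the flat $H_0\cap H$ has smaller rank than $H_0$, and~\eqref{eq:gap} gives
\[
N_1+\rho(H_0\cap H)\leq(d+2)\big(N_1+\rho(H_0)\big).
\]
Start from $H_0=E$, for which $\rho=0$, and iterate. After at most $d+1$ steps we reach a flat of rank less than $r-d$. It is independent, so $\rho$ takes the value $N$ on it. Thus $N\leq(d+2)^{d+1}N_1$.
\end{proof}

\subsection{Critical values and their zeros}
Until the end of \S\ref{sec:girth}, the symbol $O(Y)$ stands for a quantity of absolute value at most $\kappa^{c}Y$, where $c$ is an absolute constant. We assume that $r\geq\kappa^C$, with $C$ large compared with the finitely many constants $c$ that occur.

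Let $X$ be the smooth projective curve whose function field is the splitting field of $\Lambda$ over $\C(v)$. Let $u_1,\dots,u_m$ be the distinct roots of $\Lambda$, so that $m\leq d+1$. For a function $f$ on $X$ we write $h(f)$ for its number of poles, counted with multiplicity. Since $(d+1)!\leq\kappa$, Lemmas~\ref{lem:ode} and~\ref{lem:height} give
\begin{equation}\label{eq:heights}
h(v)\leq\kappa,\qquad h(u_j)\leq\kappa N,\qquad h(u_1)\geq N/\kappa .
\end{equation}
Let $\Lambda_0$ be the squarefree part of $\Lambda$. The finite branch values of $v$ are among the $O(N)$ zeros of the resultant of $\Lambda_0$ and $\partial_u\Lambda_0$. Hence $X$ has genus $O(N)$, and $dv$ has $O(N)$ zeros and poles, counted with multiplicity.

At each pole of $v$, each $u_j$ takes the value $\theta$ or $\infty$. We fix a pole $P_\infty$ of $v$ at which $u_1=\theta$. All the other $u_j$ have a pole there. In particular no $u_j$ is constant, and we may define
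\[
T_j=T(u_j,v),\qquad F_j=F(u_j),\qquad c_j=T_j/F_j,\qquad \beta_j=(\partial_vT)(u_j,v).
\]
The $c_j$ are critical values of the function $u\mapsto T/F$. They are non-zero, because $T$ is irreducible of degree $r>d+1$. As $\partial_u(T/F)$ vanishes at $u_j$, we have
\begin{equation}\label{eq:dc}
dc_j=\beta_jF_j^{-1}\,dv .
\end{equation}
By~\eqref{eq:shape}, $T$ is the sum of a polynomial of degree $r$ in $u$ alone and of a polynomial of degree at most $d$ in $u$ and at most $N$ in $v$. It follows that
\begin{equation}\label{eq:hT}
h(T_j)=r\,h(u_j)+O(N),\qquad h(\beta_j)=O(N).
\end{equation}

Let $S\subset X$ be the set of all zeros and poles of $dv$, of the functions $u_j$, $1+u_j$ and $u_i-u_j$ ($i\neq j$), and of those $\beta_j$ that are non-zero. Then $|S|=O(N)$. Outside $S$, the functions $T_j$ are regular and the functions $F_j$ are units. For a non-zero function $f$, we write $z_S(f)$ for its number of zeros in $S$, counted with multiplicity.

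\begin{lemma}\label{lem:local}
Let $e_\infty\leq\kappa$ be the order of the pole of $v$ at $P_\infty$.
\begin{enumerate}
\item The function $c_1$ has a pole of order $Ne_\infty$ at $P_\infty$. For $j\neq1$ one has $\ord_{P_\infty}(c_j-1)\geq r-d-Ne_\infty$.
\item One has $z_S(c_1-1)\geq rN/\kappa-O(N)$ and $z_S(c_1)\geq N^2/\kappa$.
\item The function $T_1$ has at least $rN/\kappa-O(N)$ distinct zeros outside $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:shape}, the Laurent polynomial $T-F$ has degree at most $d$ in $u$ and degree $N$ in $v$. If $u_j$ has a pole of order $e$ at $P$, then $F_j$ has a pole of order $re$ there, and so
\begin{equation}\label{eq:pole}
\ord_P(c_j-1)\geq(r-d)e-N\max(0,-\ord_Pv).
\end{equation}
This gives the second assertion of (1). The first follows from~\eqref{eq:shape}, since $F(\theta)$ is finite and non-zero.

Summing~\eqref{eq:pole} over the poles of $u_1$ and using~\eqref{eq:heights} gives the first bound in (2). At a zero $P$ of $u_1$ the function $v$ is regular, hence so is $T_1$, and $\ord_Pc_1\geq N\ord_Pu_1$. Summing over these zeros gives the second bound.

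By (1) the function $c_1$ is not constant, so $\beta_1\neq0$. By~\eqref{eq:dc} we have $\beta_1\,dv/T_1=dc_1/c_1$, a differential with at most simple poles. Thus $\ord_PT_1\leq1+\ord_P(\beta_1\,dv)$ at every point $P$. It follows that $z_S(T_1)=O(N)$ and that the zeros of $T_1$ outside $S$ are simple. Now (3) follows from~\eqref{eq:heights} and~\eqref{eq:hT}.
\end{proof}

\subsection{Common zeros}
It remains to show that few of the zeros of $T_1$ are shared with another $T_j$. Put $L=\lfloor r^{1/3}\rfloor$. We first rule out algebraic relations of low degree between two critical values.

\begin{lemma}\label{lem:indep}
Let $j\neq1$ and assume that $c_j$ is not constant. Then the functions $c_1^ac_j^b$ with $0\leq a,b\leq L$ are linearly independent over $\C$.
\end{lemma}

\begin{proof}
Suppose not. Let $\Gamma$ be the smooth projective curve with function field $\C(c_1,c_j)$ and let $\varphi\colon X\to\Gamma$ be the natural map. Both $c_1$ and $c_j$ have degree at most $L$ on $\Gamma$. By Lemma~\ref{lem:local}(2),
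\begin{equation}\label{eq:degphi}
\deg\varphi\geq h(c_1)/L\geq r^{2/3}N/(2\kappa).
\end{equation}
Let $\Sigma\subset\Gamma$ be the set of zeros and poles of $dc_1$ and $dc_j$. It is not empty, and $\varphi^{-1}(\Sigma)\subseteq S$ by~\eqref{eq:dc}. Write $e_P$ for the ramification index of $\varphi$ at $P$, and $g_X,g_\Gamma$ for the genera. The Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
(2g_\Gamma-2+|\Sigma|)\deg\varphi+\sum_{\varphi(P)\notin\Sigma}(e_P-1)=2g_X-2+|\varphi^{-1}(\Sigma)|=O(N).
\end{equation}
In view of~\eqref{eq:degphi}, this forces $2g_\Gamma-2+|\Sigma|\leq0$. So $\Gamma$ is a projective line, with a coordinate $z$ in which $\Sigma=\{\infty\}$ or $\Sigma=\{0,\infty\}$.

In the first case $c_1$ and $c_j$ are polynomials of degree one in $z$. They then have poles of the same order at $P_\infty$, contrary to Lemma~\ref{lem:local}(1).

In the second case $c_1=\gamma_1+\gamma_2z^a$ for some constants $\gamma_1,\gamma_2$ and some non-zero integer $a$, and the sum in~\eqref{eq:RH} is $O(N)$. If $\gamma\neq\gamma_1$, the zeros of $c_1-\gamma$ on $\Gamma$ are simple and lie outside $\Sigma$. Therefore
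\[
z_S(c_1-\gamma)\leq|S|+\sum_{\varphi(P)\notin\Sigma}(e_P-1)=O(N).
\]
By Lemma~\ref{lem:local}(2) this fails for $\gamma=1$, so $\gamma_1=1$. It therefore holds for $\gamma=0$, and the same lemma gives $N=O(1)$. By Lemma~\ref{lem:local}(1), the pole of $c_1$ at $P_\infty$ now has order $O(1)$, whence $e_{P_\infty}=O(1)$. Using Lemma~\ref{lem:local}(1) once more, we find
\[
r-O(1)\leq\ord_{P_\infty}(c_j-1)\leq Le_{P_\infty}=O(r^{1/3}),
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:gcd}
For $j\neq1$, the functions $T_1$ and $T_j$ have $O(r^{2/3}N)$ common zeros outside $S$.
\end{lemma}

\begin{proof}
If $c_j$ is constant, then $T_j=c_jF_j$ has no zero outside $S$. Assume that it is not. Let $J=(L+1)^2-1$, and let $W$ be the Wronskian with respect to $v$ of the $J$ functions $c_1^ac_j^b$ with $0\leq a,b\leq L$ and $(a,b)\neq(0,0)$. By Lemma~\ref{lem:indep}, the function
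\[
\Psi=W\prod_{0\leq a,b\leq L}F_1^aF_j^b
\]
is non-zero. Let $P\notin S$ be a common zero of $T_1$ and $T_j$. Then $v-v(P)$ is a local parameter at $P$ and all $J$ functions vanish there. Their span has a basis whose orders at $P$ are at least $1,2,\dots,J$, and so
\begin{equation}\label{eq:ordPsi}
\ord_P\Psi=\ord_PW\geq J .
\end{equation}

We next bound $h(\Psi)$. Write $W$ as a determinant of size $J+1$ with columns indexed by all the pairs $(a,b)$, starting with $(0,0)$. The top row is $(1,0,\dots,0)$. The other rows are numbered $k=0,\dots,J-1$, and row $k$ consists of the derivatives $(c_1^ac_j^b)^{(k)}$. Replace the column $(a,b)$ by
\[
\sum_{a'\leq a,\ b'\leq b}\binom a{a'}\binom b{b'}(-c_1)^{a-a'}(-c_j)^{b-b'}\cdot\big(\text{column }(a',b')\big),
\]
which is a unitriangular operation, and then multiply it by $F_1^aF_j^b$. The determinant becomes $\Psi$. The top row now has entries $(-T_1)^a(-T_j)^b$. By Taylor's formula, the entry of row $k$ in column $(a,b)$ is $k!$ times the coefficient of $\varepsilon^k$ in
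\[
\Big(\sum_{l\geq1}\beta_{1,l}\frac{\varepsilon^l}{l!}\Big)^a\Big(\sum_{l\geq1}\beta_{j,l}\frac{\varepsilon^l}{l!}\Big)^b,\qquad\text{where }\beta_{i,l}=F_i\,c_i^{(l)} .
\]
By~\eqref{eq:dc} we have $\beta_{i,1}=\beta_i$, and
\[
\beta_{i,l+1}\,dv=d\beta_{i,l}-\beta_{i,l}\,dF_i/F_i .
\]
The differential $dF_i/F_i$ has only simple poles, and they lie in $S$. Let $D$ be the sum of the points of $S$, the divisor of zeros of $dv$, and the divisors of poles of $\beta_1$ and $\beta_j$. Then $\deg D=O(N)$, and by induction the poles of $\beta_{i,l}$ are bounded by $lD$. The poles of the entries of row $k$ are thus bounded by $kD$, and those of the cofactors of the top row by $J^2D$. Expanding along the top row and using~\eqref{eq:hT}, we get
\[
h(\Psi)\leq L\,h(T_1)+L\,h(T_j)+J^2\deg D=O(LrN+L^4N).
\]
By~\eqref{eq:ordPsi}, the number of common zeros is at most $h(\Psi)/J=O(rN/L+L^2N)=O(r^{2/3}N)$.
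\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
By Lemmas~\ref{lem:local}(3) and~\ref{lem:gcd}, there are at least
\[
rN/\kappa-O(r^{2/3}N)\geq rN/(2\kappa)
\]
points $P\notin S$ with $T_1(P)=0$ and $T_j(P)\neq0$ for all $j\neq1$. They give at least $rN/(2\kappa^2)$ distinct values $v_0=v(P)$.

Fix such a point and let $u_0=u_1(P)$. As $P\notin S$, the roots of the non-zero polynomial $\Lambda(u,v_0)$ are the distinct numbers $u_j(P)$, and $u_0$ is a simple root. Moreover $u_0(1+u_0)\neq0$, so the vanishing of $T$ and $\Lambda$ at $(u_0,v_0)$ implies that of $\partial_uT$. No other $u_j(P)$ is a root of $T(u,v_0)$. By Lemma~\ref{lem:ode}(2), the greatest common divisor of $T(u,v_0)$ and its derivative is therefore $u-u_0$. In other words, $u_0$ is a double root and all the other roots are simple. Finally $\partial_vT(u_0,v_0)=\beta_1(P)\neq0$, so the curve $T=0$ is smooth at $(u_0,v_0)$ and $v$ has ramification index two there. The local monodromy at $v_0$ is a transposition.
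\end{proof}

\section{Marked elements: Galois maximality for all connected matroids}\label{sec:marked}

We return to an arbitrary field $K$ of characteristic zero. Let $M$ be a matroid of rank $r$ and let $I\subseteq E$ be a set of marked elements. We give each $e\in I$ an indeterminate $y_e$, put $y_e=y$ for $e\notin I$, and define
\[
Z_M^I=\sum_{A\subseteq E}(1+t)^{r-\rr(A)}\prod_{e\in A}(y_e-1).
\]
Let $G_M^I$ be the Galois group of this polynomial in $t$ over $K(y,(y_e)_{e\in I})$. For $I=E$ we recover the multivariate polynomial of~\cite{BCM}, in the variables $q=1+t$ and $v_e=y_e-1$. For $I=\varnothing$ we get
\[
Z_M\coloneqq Z_M^\varnothing=(y-1)^r\,T_M\Big(\frac{t+y}{y-1},y\Big),
\]
so that $G_M^\varnothing=G_{K,y}(T_M)$.

\begin{theorem}\label{th:marked}
Let $M$ be a connected matroid of rank $r\geq2$.
\begin{enumerate}
\item For every $e\in E$, the group $G_M^{\{e\}}$ is primitive.
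\item There are elements $e,f$ spanning a flat $H$ of rank two such that $M/H$ is connected or empty. For every such pair, $G_M^{\{e,f\}}=\mathfrak S_r$.
\end{enumerate}
\end{theorem}

For positive integers $a,b$, let $M(a,b)$ be the matroid obtained by replacing $e$ by $a$ parallel copies and $f$ by $b$ parallel copies. It has the same simplification as $M$, and it is graphic if $M$ is.

\begin{corollary}\label{cor:parallel}
Let $M$, $e$ and $f$ be as in Theorem~\ref{th:marked}(2). Then $M(a,b)$ satisfies Conjecture~\ref{conj} for all $(a,b)$ outside a finite union of lines in the plane.
\end{corollary}

We will use the following facts.
\begin{enumerate}
\item[(Z1)] At $t=0$ the polynomial $Z_M^I$ takes the value $\prod_{e\in E}y_e$.
\item[(Z2)] If $M$ is connected of positive rank, then $Z_M$ is monic in $t$ and irreducible over $K(y)$, by~\cite{MdMN}. The monic polynomials $Z_M^I$ specialize to $Z_M$, so they are irreducible too.
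\item[(Z3)] If $M$ is connected of positive rank, then $Z_M(t,0)=\chi_M(1+t)$ has a simple zero at $t=0$. This is the non-vanishing of Crapo's beta invariant~\cite{Cra67}.
\end{enumerate}

\subsection{One marked element}

\begin{proof}[Proof of Theorem~\ref{th:marked}(1)]
Deletion and contraction give $Z_M^{\{e\}}=y_eA+B$, where
\[
A=Z_{M/e},\qquad B=Z_{M\setminus e}-Z_{M/e}.
\]
These polynomials are coprime in $K(y)[t]$ by (Z2). The polynomial $B$ is monic of degree $r$, and it is divisible by $t$ by (Z1). Setting $y=y_e=0$ shows that $B(t,0)=\chi_M(1+t)$. The polynomial $A$ has degree $r-1$ and equals $y^\ell\prod_iZ_{M_i}$, where $\ell$ is the number of loops of $M/e$ and the $M_i$ are its other connected components. By (Z1) and (Z2), every non-constant monic divisor of $A$ in $K(y)[t]$ lies in $K[y][t]$ and vanishes at $t=y=0$.

A root of $Z_M^{\{e\}}$ generates the rational function field $K(y)(t)$, in which $y_e=-B/A$. Suppose that the group is imprimitive. Then this extension has a proper intermediate field, and L\"uroth's theorem gives
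\[
B/A=\psi(P/Q),
\]
where $\psi$ and $P/Q$ are rational functions over $K(y)$ of degrees $k\geq2$ and $s\geq2$. The function $B/A$ takes the values $0$ and $\infty$ at $t=0$ and $t=\infty$. After a M\"obius transformation we may assume that $P/Q$ does the same, so that $\psi(0)=0$ and $\psi(\infty)=\infty$. After a scaling we may also assume that $P$ and $Q$ are monic and coprime. The pole of $B/A$ at infinity is simple, hence $\deg P=s$ and $\deg Q=s-1\geq1$.

Write $\psi$ as a quotient of coprime binary forms $\Phi_1,\Phi_2$ of degree $k$. The polynomials $\Phi_1(P,Q)$ and $\Phi_2(P,Q)$ are coprime, so after rescaling the forms we have $B=\Phi_1(P,Q)$ and $A=\Phi_2(P,Q)$. In particular $P$ divides $B$ and $Q$ divides $A$. Therefore $P$ and $Q$ lie in $K[y][t]$. Both vanish at $t=y=0$: for $P$ because $t$ divides it, and for $Q$ by the first paragraph.

The products $P^iQ^{k-i}$ are monic in $t$ and have distinct degrees. Comparing leading coefficients successively in $B=\Phi_1(P,Q)$, we see that the coefficients of $\Phi_1$ lie in $K[y]$. We may therefore set $y=0$ in this identity, and we find that $t^k$ divides $B(t,0)$. As $k\geq2$, this contradicts (Z3).
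\end{proof}

\subsection{Two marked elements}
The flat $H$ is provided by the following standard lemma.

\begin{lemma}\label{lem:point}
A connected matroid $M$ of rank at least two has a flat $H$ of rank one such that $M/H$ is connected.
\end{lemma}

\begin{proof}
We argue by induction on $|E|$. Let $e\in E$. By a theorem of Tutte~\cite[Th.~4.3.1]{Oxl}, one of $M/e$ and $M\setminus e$ is connected. In the first case take $H=\{e\}$. In the second case $M\setminus e$ has the same rank as $M$, and so it has a flat $H'$ of rank one such that $(M/H')\setminus e$ is connected. The element $e$ is not a coloop of $M/H'$. If it is a loop, take $H=H'\cup\{e\}$. Otherwise $M/H'$ is connected and we take $H=H'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:marked}(2)]
If $r=2$ take $H=E$, and otherwise apply Lemma~\ref{lem:point} twice. Now let $e,f$ be any pair as in the statement. Specializing $y_f$ to $y$ embeds $G_M^{\{e\}}$ in $G_M^{\{e,f\}}$ as a permutation group (see~\cite[Prop.~4]{BCM}), so the latter is primitive. It is therefore enough to find a transposition in it.

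Write
\[
Z\coloneqq Z_M^{\{e,f\}}=Z_{00}+v_eZ_{10}+v_fZ_{01}+v_ev_fZ_{11},
\]
where $v_e=y_e-1$, $v_f=y_f-1$ and $Z_{ij}\in\Z[t,y]$. Here $Z_{00}$ is monic of degree $r$ in $t$, and $Z_{10}$ and $Z_{01}$ have degree exactly $r-1$. Moreover $Z_{11}=y^{|H|-2}Z_{M/H}$ has degree $r-2$. By (Z1) and (Z2), it is separable and does not vanish at $t=0$.

Let $k$ be an algebraic closure of $K(y)$. Put $\tau=1/t$, $\xi=1/v_e$, $\eta=1/v_f$ and $R=k[[\xi,\eta]]$. With $a_{ij}=\tau^rZ_{ij}\in k[\tau]$, we consider
\[
\widetilde Z=\xi\eta\,\tau^rZ=\xi\eta\,a_{00}+\eta\,a_{10}+\xi\,a_{01}+a_{11}\in R[\tau].
\]
Its reduction modulo $(\xi,\eta)$ is $a_{11}$, which has degree $r$, a double root at $0$, and $r-2$ simple non-zero roots. By Hensel's lemma, up to a unit of $R$,
\begin{equation}\label{eq:hensel}
\widetilde Z=g(\tau)\prod_{i=1}^{r-2}(\tau-\tau_i),
\end{equation}
where the $\tau_i$ are units of $R$ and $g$ is a monic quadratic with $g\equiv\tau^2$ modulo $(\xi,\eta)$.

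We claim that $g$ is irreducible over the fraction field of $R$. To see this, write
\[
a_{00}\widetilde Z=\xi'\eta'+\delta(\tau),\qquad \xi'=\xi a_{00}+a_{10},\quad \eta'=\eta a_{00}+a_{01},\quad \delta=a_{00}a_{11}-a_{10}a_{01}.
\]
If $\delta$ were zero, we would have $Z_{00}Z=(Z_{00}+v_eZ_{10})(Z_{00}+v_fZ_{01})$. Both factors on the right are monic of degree $r$, so the irreducible polynomial $Z$ would equal one of them. This is impossible, since $Z_{11}\neq0$. Hence $\delta$ has a finite order $j$ at $\tau=0$, and clearly $j\geq2$.

Since $a_{00}(0)=1$ and $a_{10}(0)=a_{01}(0)=0$, the elements $\xi',\eta',\tau$ are coordinates of $R[[\tau]]$. Thus $R[[\tau]]/(\widetilde Z)$ is the completed local ring of a surface singularity of type $A_{j-1}$, which is an integral domain. If $g$ had a root in the fraction field of $R$, both its roots would lie in the maximal ideal of $R$, and $\widetilde Z$ would be a product of two non-units of $R[[\tau]]$. This proves the claim.

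By~\eqref{eq:hensel}, the Galois group of $Z$ over the fraction field of $R$ is generated by a transposition. It is a subgroup of $G_M^{\{e,f\}}$, and the proof is complete.
\end{proof}

\subsection{Application to parallel extensions}
We need the toric Bertini theorem of Zannier~\cite{Zan}, which we quote in the form given by Fuchs, Mantova and Zannier~\cite[Th.~1.5]{FMZ}.

\begin{theorem}[Toric Bertini theorem]\label{th:bertini}
Let $\pi\colon V\to\mathbb G_m^l$ be a finite surjective morphism of complex varieties, of degree $D$. Assume that the pull-back of $V$ under the $D$-th power map of $\mathbb G_m^l$ is irreducible. Then there is a finite union $\mathcal E$ of proper algebraic subgroups of $\mathbb G_m^l$ such that $\pi^{-1}(\mathcal H)$ is irreducible for every connected algebraic subgroup $\mathcal H$ not contained in $\mathcal E$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:parallel}]
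We may take $K=\C$, and we keep the notation of the previous proof. Let $\pi\colon V\to\mathbb G_m^3$ be the normalization of the torus with coordinates $y,y_e,y_f$ in the splitting field of $Z$. It is a Galois cover with group $\mathfrak S_r$.

Suppose that the pull-back hypothesis of Theorem~\ref{th:bertini} fails. Then the splitting field has a non-trivial intersection with the abelian extension generated by the $r!$-th roots of $y,y_e,y_f$. The only non-trivial abelian quotient of $\mathfrak S_r$ is given by the sign, so $\disc Z$ is the product of a square and a monomial in $y,y_e,y_f$. Recall that $y_e=(1+\xi)/\xi$ and $y_f=(1+\eta)/\eta$, and that every unit of $R$ is a square. By~\eqref{eq:hensel}, we deduce that $\disc g$ is $\xi^\lambda\eta^\mu$ times a square in the fraction field of $R$, for some integers $\lambda,\mu$.

Modulo $\xi$ we have $\widetilde Z=\eta a_{10}+a_{11}$, which has $\tau=0$ as a simple root because $\deg Z_{10}=r-1$. This root belongs to $g$, so $\xi$ does not divide $\disc g$. In the same way $\eta$ does not divide $\disc g$. Hence $\lambda$ and $\mu$ are even and $\disc g$ is a square, contradicting the irreducibility of $g$.

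Theorem~\ref{th:bertini} therefore applies. The subgroup $\mathcal H_{a,b}=\{(y,y^a,y^b)\}$ is contained in $\mathcal E$ only if $(1,a,b)$ satisfies one of finitely many non-trivial linear relations, that is, only if $(a,b)$ lies on one of finitely many lines. The restriction of $Z$ to $\mathcal H_{a,b}$ is $Z_{M(a,b)}$, because the non-empty subsets of a set of $a$ parallel elements have total weight $y^a-1$. This polynomial is separable by (Z2), so $\pi$ is unramified above the generic point of $\mathcal H_{a,b}$. The Galois group of $Z_{M(a,b)}$ over $\C(y)$ is then the stabilizer in $\mathfrak S_r$ of a component of $\pi^{-1}(\mathcal H_{a,b})$. For $(a,b)$ outside the exceptional lines there is only one component, and the group is $\mathfrak S_r$.
\end{proof}

\end{document}
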